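\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}

\title{A short proof of uniform bounds in d-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\R$ be an expansion of the real field in which each definable subset of $\RR$ without interior is a finite union of discrete sets. Farris and Hieronymi proved that the number of discrete sets needed is bounded in every definable family. We give a short and elementary proof that uses neither a cell decomposition nor a notion of dimension. When $\R$ is not o-minimal, it shows that all members of the family that have no interior embed into a single countable definable set.
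\end{abstract}
\maketitle

\section{Introduction}

Fix an expansion $\R$ of the real field. Throughout, ``definable'' means definable in $\R$ with real parameters, and $A_x$ denotes the fiber $\{y : (x,y)\in A\}$ of a set $A\subseteq\RR^{n+1}$ over $x\in\RR^n$. Recall that $\R$ is \textbf{o-minimal} if the only definable subsets of $\RR$ are the finite unions of points and intervals. By a theorem of Knight, Pillay, and Steinhorn \cite{KPS}, the number of points and intervals is then bounded in each definable family.

Miller \cite{Miller} studied the weaker condition in which discrete sets take the place of points. In the terminology of \cite{FH}, the structure $\R$ is \textbf{d-minimal} if each definable subset of $\RR$ can be written as the union of an open set and finitely many discrete sets. It is \textbf{strongly d-minimal} if for each $n$ and each definable $A\subseteq \RR^{n+1}$ there is $N\in\NN$ such that every fiber $A_x$ with empty interior is a union of $N$ discrete sets. The basic example is the real field with a predicate for $2^{\ZZ}$, due to van den Dries \cite{vdD-powers}; others appear in \cite{FM,Miller,MT}. Miller asked whether the two conditions differ. Farris and Hieronymi recently showed that they do not.

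\begin{thm}[Farris and Hieronymi \cite{FH}]\label{thm:uniform}
Every d-minimal expansion of the real field is strongly d-minimal.
\end{thm}

Their proof, the only earlier one we know of, follows the o-minimal model. It decomposes the definable subsets of $\RR^n$ into countable families of cells, called grids, and obtains the bound in a simultaneous induction with this decomposition. Here we prove Theorem \ref{thm:uniform} directly. The o-minimal case is trivial, since finite sets are discrete. In the remaining case we show the following.

\begin{thm}[Embedding theorem]\label{thm:embedding}
Suppose $\R$ is d-minimal and not o-minimal. Let $A\subseteq\RR^{n+1}$ be definable. Then there is a countable compact definable set $B\subseteq\RR$ such that $\cl(A_x)$ is homeomorphic to a subset of $B$ whenever $A_x$ has empty interior.
\end{thm}

Theorem \ref{thm:uniform} follows by applying d-minimality to the one set $B$.

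To construct $B$, we remove the parameters one at a time. A countable compact subset of $\RR$ is determined up to homeomorphism by the order type of its set of gaps. When a single parameter varies, this order type is locally constant outside a countable closed definable set. Hence a countable definable set of values of that parameter represents every homeomorphism type that occurs. The union of the corresponding fibers is still countable, and it depends on one parameter fewer.

Three ideas in this argument come from \cite{FH}: exhausting a fiber by finite sets indexed by a definable set that accumulates at $0$ (Sections 2.3 and 4 there), comparing the fibers over a connected set of parameters (Section 5), and merging the fibers over midpoints to lower the number of parameters (Section 6.1.1). The connectedness argument for finite fibers is the classical one from o-minimality; see \cite{KPS} and \cite[Chapter 3]{vdD-book}. The simplification has two sources. First, we vary one parameter and freeze the others. The exceptional set is then a countable subset of the line, which we simply add to the set of representatives. This removes the need for cells, dimension, and any tameness result in several variables. Second, we follow the gaps of a fiber instead of its points. This gives a homeomorphism at once and replaces the analysis of Cantor-Bendixson derivatives.

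The proof is self-contained and occupies Sections \ref{section:prelim}--\ref{section:main}. We do not reprove the grid decomposition theorem of \cite{FH}, which is of independent interest. In Section \ref{section:addition} we show that Theorem \ref{thm:uniform} remains true for expansions of $(\RR,<,+)$, but not for expansions of $(\RR,<)$.

\section{Preliminaries}\label{section:prelim}

Finite sets count as countable, the empty set counts as discrete, and ``increasing'' means strictly increasing. A family $(X_x)_{x\in\RR^n}$ of subsets of $\RR$ is \textbf{definable} if the set $\{(x,y): y\in X_x\}$ is definable.

\subsection{Topology}
We write $\cl(X)$, $\inter(X)$, and $\bd(X)$ for the closure, interior, and boundary of $X\subseteq \RR$. These operations take definable families to definable families. Fix a semialgebraic homeomorphism $\tau:\RR\to(0,1)$.

\begin{fact}\label{fact:extension}
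Let $U,V$ be dense subsets of $[0,1]$. Then every increasing bijection $g:U\to V$ extends to a homeomorphism of $[0,1]$ onto itself.
\end{fact}
\begin{proof}
Set $h(y):=\sup\{g(u): u\in U,\ u\leq y\}$, where $\sup\emptyset=0$. Then $h$ extends $g$, and $h$ is increasing because $U$ is dense. Since its image is dense, $h$ has no jumps. So $h$ is continuous, and its image, being compact and dense, is $[0,1]$.
\end{proof}

Two sets $F,G\subseteq[0,1]$ are \textbf{$\ep$-close} if each point of either set is at distance less than $\ep$ from some point of the other. A family $(F_t)_{t\in\RR}$ of subsets of $[0,1]$ is \textbf{continuous at $t$} if for every $\ep>0$ the sets $F_s$ and $F_t$ are $\ep$-close for all $s$ in some neighborhood of $t$. Note that this is a first-order condition on $t$.

\subsection{D-minimality}
We need two consequences of d-minimality.

\begin{lem}\label{lem:boundary}
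Suppose $\R$ is d-minimal. Let $X\subseteq\RR$ be definable. Then
\begin{enumerate}
\item $\bd(X)$ is countable, and
\item if $X$ has empty interior, in particular if $X$ is countable, then $\cl(X)$ is countable.
\end{enumerate}
\end{lem}
\begin{proof}
Set $Y:=\RR\setminus X$. Then $\bd(X)$ is the union of $X\setminus\inter(X)$ and $Y\setminus\inter(Y)$. These two sets are definable and have empty interior, so they are finite unions of discrete sets. Discrete subsets of $\RR$ are countable, and (1) follows. If $X$ has empty interior, then $\cl(X)=\bd(X)$, which gives (2).
\end{proof}

The next lemma is a variant of Miller's almost continuity theorem \cite[Theorem 3.3]{Miller}, proved by the usual argument with a countable base.

\begin{lem}[Almost continuity]\label{lem:continuity}
Suppose $\R$ is d-minimal. Then every definable family $(F_t)_{t\in\RR}$ of subsets of $[0,1]$ is continuous at all but countably many $t$.
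\end{lem}
\begin{proof}
For each open interval $J$ with rational endpoints, the set
\[
X_J:=\{t\in\RR : F_t\cap J\neq\emptyset\}
\]
is definable. By Lemma \ref{lem:boundary}, the union $\bigcup_J\bd(X_J)$ is countable. Let $t$ lie outside this union, and let $\ep>0$. Cover $[0,1]$ by finitely many such intervals $J_1,\dots,J_m$, each of length less than $\ep$. As $t$ is in none of the sets $\bd(X_{J_i})$, for all $s$ near $t$ the sets $F_s$ and $F_t$ meet the same intervals among $J_1,\dots,J_m$. Hence they are $\ep$-close.
\end{proof}

\subsection{Scales}
The following weak form of the sequence sets of \cite{FH} suffices for us.

\begin{defn}
A \textbf{scale} is a nonempty countable set $D\subseteq\RR_{>0}$ with $\inf D=0$.
\end{defn}

\begin{lem}\label{lem:scale}
The structure $\R$ defines a scale in each of the following cases:
\begin{enumerate}
\item $\R$ defines a countably infinite set $E\subseteq[0,1]$,
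\item $\R$ is d-minimal and not o-minimal.
\end{enumerate}
\end{lem}
\begin{proof}
In case (1), the set $\{a-b : a,b\in E,\ a>b\}$ is a scale by the pigeonhole principle. In case (2), some definable $X\subseteq\RR$ is not a finite union of points and intervals, and so has infinite boundary. By Lemma \ref{lem:boundary}, case (1) applies to $E:=\tau(\bd(X))$.
\end{proof}

\section{Constancy of the homeomorphism type over intervals}\label{section:gaps}

This section is purely topological and makes no assumption on $\R$.

\begin{defn}
A set $K\subseteq[0,1]$ is \textbf{thin} if it is closed, countable, and contains $0$ and $1$. The \textbf{gaps} of a thin set $K$ are the connected components of $[0,1]\setminus K$. We write $M(K)$ for the set of midpoints of the gaps of $K$. For $d>0$, we write $M_d(K)$ for the set of midpoints of the gaps of length at least $d$.
\end{defn}

Distinct points of $M_d(K)$ are at distance at least $d$, so $M_d(K)$ is finite. It is also first-order definable from $K$ and $d$:
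\begin{equation}\label{eq:midpoints}
M_d(K)=\Big\{\frac{a+b}{2} \ :\ a,b\in K,\ b-a\geq d,\ (a,b)\cap K=\emptyset\Big\}.
\end{equation}

\begin{prop}\label{prop:constant}
Let $(K_t)_{t\in\RR}$ be a family of thin sets, let $D$ be a scale, and let $I\subseteq\RR$ be an open interval. Suppose that for each $d\in D$ the family $(M_d(K_t))_{t\in\RR}$ is continuous at every point of $I$. Then $K_s$ and $K_t$ are homeomorphic for all $s,t\in I$.
\end{prop}

We first record the standard fact that the gaps determine the set.

\begin{lem}\label{lem:gaps}
Let $K$ and $L$ be thin sets, and let $f:M(K)\to M(L)$ be an increasing bijection. Then $K$ and $L$ are homeomorphic.
\end{lem}
\begin{proof}
For each $a\in M(K)$, map the gap of $K$ with midpoint $a$ onto the gap of $L$ with midpoint $f(a)$ by an increasing affine map. Together these maps form an increasing bijection from $[0,1]\setminus K$ to $[0,1]\setminus L$. Both sets are dense in $[0,1]$, because $K$ and $L$ are countable. By Fact \ref{fact:extension}, the bijection extends to a homeomorphism of $[0,1]$, which must map $K$ onto $L$.
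\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
Let $d,e\in D$ with $e\leq d$. For $s,t\in I$, write $s\sim t$ if there is an increasing bijection $M_e(K_s)\to M_e(K_t)$ that maps $M_d(K_s)$ onto $M_d(K_t)$. This is an equivalence relation on $I$. We show that its classes are open.

Let $t\in I$. For all $s\in I$ sufficiently near $t$, the sets $M_e(K_s)$ and $M_e(K_t)$ are $\frac e2$-close, and so are $M_d(K_s)$ and $M_d(K_t)$. Fix such an $s$. Distinct points of $M_e(K_t)$ are at least $e$ apart, so for each $a\in M_e(K_s)$ there is exactly one $f(a)\in M_e(K_t)$ with $|f(a)-a|<\frac e2$. Exchanging $s$ and $t$ yields an inverse of $f$. If $a<a'$ are in $M_e(K_s)$, then
\[
f(a)<a+\tfrac e2\leq a'-\tfrac e2<f(a'),
\]
so $f$ is increasing. If $a\in M_d(K_s)$, then some point of $M_d(K_t)\subseteq M_e(K_t)$ is at distance less than $\frac e2$ from $a$, and this point must be $f(a)$. By symmetry, $f$ maps $M_d(K_s)$ onto $M_d(K_t)$. Thus $s\sim t$. So the classes are open, and since $I$ is connected, there is only one class.

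Now fix arbitrary $s,t\in I$. By the above, for each $d\in D$ there is an increasing bijection $f_d:M_d(K_s)\to M_d(K_t)$. It is unique, because these sets are finite. Hence, again by the above, $f_e$ extends $f_d$ whenever $e\leq d$. Since $\inf D=0$, the union of the maps $f_d$ is an increasing bijection $M(K_s)\to M(K_t)$. Apply Lemma \ref{lem:gaps}.
\end{proof}

\section{Main theorem}\label{section:main}

In this section $\R$ is d-minimal.

\begin{thm}\label{thm:main}
Suppose $\R$ defines a scale. Let $(K_x)_{x\in\RR^n}$ be a definable family of thin sets. Then there is a definable thin set $B$ such that each $K_x$ is homeomorphic to a subset of $B$.
\end{thm}

The homeomorphisms are not required to be definable. We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
By Lemma \ref{lem:scale}, $\R$ defines a scale. For $x\in\RR^n$, set
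\[
K_x:=\begin{cases}
\cl(\tau(A_x))\cup\{0,1\} & \text{if $A_x$ has empty interior,}\\
\{0,1\} & \text{otherwise.}
\end{cases}
\]
By Lemma \ref{lem:boundary}, this is a definable family of thin sets. If $A_x$ has empty interior, then $\tau$ embeds $\cl(A_x)$ into $K_x$. So the set $B$ given by Theorem \ref{thm:main} is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $A\subseteq\RR^{n+1}$ be definable. If $\R$ is o-minimal, then the fibers with empty interior are finite, and we take $N=1$. Otherwise, let $B$ be as in Theorem \ref{thm:embedding}. Since $B$ is definable and has empty interior, it is a union of $N$ discrete sets for some $N\in\NN$. The same then holds for every subset of $B$, and for every space homeomorphic to such a subset. In particular, it holds for each $A_x$ with empty interior.
\end{proof}

The bound can also be stated in terms of the Cantor-Bendixson rank, as in \cite{FH}. For $X\subseteq\RR$, set $X^{[0]}:=X$, and let $X^{[k+1]}$ be the set of nonisolated points of $X^{[k]}$.

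\begin{fact}[{\cite[1.3]{FM}}]\label{fact:rank}
A closed set $X\subseteq \RR$ is a union of $N$ discrete sets if and only if $X^{[N]}=\emptyset$.
\end{fact}

\begin{cor}
Let $A\subseteq\RR^{n+1}$ be definable. Then there is $N\in\NN$ such that $\bd(A_x)^{[N]}=\emptyset$ for all $x\in\RR^n$. In particular,
\begin{enumerate}
\item each $A_x$ is the union of its interior and $N$ discrete sets, and
\item if $A_x$ has empty interior, then $\cl(A_x)$ has Cantor-Bendixson rank at most $N$.
\end{enumerate}
\end{cor}
\begin{proof}
The sets $\bd(A_x)$ form a definable family, and they have empty interior by Lemma \ref{lem:boundary}. Apply Theorem \ref{thm:uniform} and Fact \ref{fact:rank} to this family.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix a definable scale $D$. The following lemma replaces the range of the last parameter by a countable set.

\begin{lem}\label{lem:representatives}
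Let $(K_{x,t})_{(x,t)\in\RR^n\times\RR}$ be a definable family of thin sets. Then there is a definable family $(P_x)_{x\in\RR^n}$ of nonempty countable subsets of $\RR$ such that each $K_{x,t}$ is homeomorphic to $K_{x,p}$ for some $p\in P_x$.
\end{lem}
\begin{proof}
For $x\in\RR^n$, set
\begin{align*}
Z_x&:=\{t\in\RR : \text{for some $d\in D$, $(M_d(K_{x,s}))_{s\in\RR}$ is not continuous at $t$}\},\\
C_x&:=\cl(Z_x)\cup\{0\},\\
P_x&:=\Big\{\frac{a+b}{2}+i \ :\ a,b\in C_x,\ i\in\{-1,0,1\}\Big\}.
\end{align*}
By \eqref{eq:midpoints} and the definability of $D$, these are definable families. Since $D$ is countable, $Z_x$ is countable by Lemma \ref{lem:continuity}. Hence $C_x$ is countable by Lemma \ref{lem:boundary}, and so is $P_x$.

The set $P_x$ contains $C_x$. It also meets every connected component of $\RR\setminus C_x$: it contains the midpoint of each bounded component, and an unbounded component contains $\max C_x+1$ or $\min C_x-1$.

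Let $t\in\RR$. If $t\in C_x$, take $p:=t$. Otherwise, let $I$ be the component of $\RR\setminus C_x$ containing $t$, and take $p\in P_x\cap I$. Since $I$ is disjoint from $Z_x$, Proposition \ref{prop:constant} shows that $K_{x,t}$ and $K_{x,p}$ are homeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $n$. For $n=0$, the family has a single member, which we take as $B$. Suppose the theorem holds for $n$, and let $(K_{x,t})_{(x,t)\in\RR^n\times\RR}$ be a definable family of thin sets. With $P_x$ as in Lemma \ref{lem:representatives}, set
\[
L_x:=\cl\Big(\bigcup_{p\in P_x}K_{x,p}\Big).
\]
The family $(L_x)_{x\in\RR^n}$ is definable. The union above is a countable union of countable sets, so $L_x$ is thin by Lemma \ref{lem:boundary}. By the choice of $P_x$, each $K_{x,t}$ is homeomorphic to a subset of $L_x$. By induction, there is a definable thin set $B$ such that each $L_x$ is homeomorphic to a subset of $B$. Thus each $K_{x,t}$ is homeomorphic to a subset of $B$.
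\end{proof}

\section{Expansions without multiplication}\label{section:addition}

The definitions of d-minimality and strong d-minimality make sense for every expansion of $(\RR,<)$. The argument above uses multiplication only to define $\tau$, and this can be avoided.

\begin{prop}
Every d-minimal expansion of $(\RR,<,+)$ is strongly d-minimal.
\end{prop}
\begin{proof}
The map $\tau$ plays no role in Lemmas \ref{lem:boundary}, \ref{lem:continuity}, and \ref{lem:scale}(1), nor in the proof of Theorem \ref{thm:main}. So these results hold in the present setting. Let $A\subseteq\RR^{n+1}$ be definable. After discarding the fibers with interior, we may assume that every fiber has empty interior. The sets
\[
K_{x,s}:=\cl\big((A_x-s)\cap[0,1]\big)\cup\{0,1\},\qquad (x,s)\in\RR^n\times\RR,
\]
form a definable family of thin sets. If all of them are finite, then each $A_x$ is discrete. Otherwise a scale is definable by Lemma \ref{lem:scale}(1). By Theorem \ref{thm:main} and d-minimality, there is then $N\in\NN$ such that every $A_x\cap[s,s+1]$ is a union of $N$ discrete sets. Treating even and odd integers $s$ separately, we write $A_x$ as a union of $2N$ discrete sets.
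\end{proof}

Addition cannot be dropped as well. In the following example there is no definable way to choose a point in each of the intervals $(k,k+1)$, so the sets $P_x$ of Lemma \ref{lem:representatives} are not available.

\begin{prop}
There is a d-minimal expansion of $(\RR,<)$ that is not strongly d-minimal.
\end{prop}
\begin{proof}
The structure $\R_0:=(\RR,<,+,\cdot,2^{\ZZ})$ is d-minimal by \cite{vdD-powers}; see also \cite{Miller}. Set $H:=\{0\}\cup\{2^{-i}:i\in\NN\}$, $H_0:=\{0\}$, and $H_{k+1}:=H+H_k$. Each $H_k$ is compact, countable, and definable in $\R_0$. If $0\in H_k^{[k]}$, then $H\subseteq H_{k+1}^{[k]}$, and so $0\in H_{k+1}^{[k+1]}$. By induction and Fact \ref{fact:rank}, $H_k$ is not a union of $k$ discrete sets.

For each integer $k\geq1$, fix an increasing semialgebraic homeomorphism $\varphi_k$ from $(k,k+1)$ onto $\RR$. Set
\[
A:=\bigcup_{k\geq1}\{(x,y) : x,y\in(k,k+1),\ \varphi_k(y)-\varphi_k(x)\in H_k\},
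\]
and let $\mathcal M:=(\RR,<,A)$. For $x\in(k,k+1)$ the fiber $A_x$ is homeomorphic to $H_k$. Hence $\mathcal M$ is not strongly d-minimal.

Let $X\subseteq\RR$ be definable in $\mathcal M$, with all parameters smaller than an integer $m\geq1$. For $k\geq m$, a translation of $\RR$, transported to $(k,k+1)$ by $\varphi_k$ and extended by the identity, is an automorphism of $\mathcal M$ fixing the parameters. Therefore $X\cap[m,\infty)$ is a union of intervals $(k,k+1)$ and integers. Moreover, $\mathcal M$ is the ordered sum of its substructures on $(-\infty,m)$ and $[m,\infty)$. By the Feferman-Vaught theorem \cite{FV}, a set definable in an ordered sum of two relational structures, with parameters from the first, meets the first in a set definable there. So $X\cap(-\infty,m)$ is definable in the substructure on $(-\infty,m)$, and hence in $\R_0$. Both parts of $X$ are thus unions of an open set and finitely many discrete sets, and $\mathcal M$ is d-minimal.
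\end{proof}

\end{document}
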